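\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\MO}{\mathcal{O}}

\begin{document}

\title[Density of carpet Julia sets]{Density of Sierpi\'nski carpet Julia sets in entire families with asymptotic values}
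\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider natural families of finite type transcendental entire functions with one active singular orbit. If some member of the family has only repelling cycles, we prove that Sierpi\'nski carpet parameters are dense in the bifurcation locus. Nothing is assumed about asymptotic values, multiplicities of critical points or the behavior of the passive orbits, so the result applies to the exponential family. For families with persistent basins and tame passive orbits, we give a necessary and sufficient condition for density. These results contain the density theorem of Su and Yang. As an application, every finite type transcendental entire function is quasiconformally equivalent to one whose Julia set is a carpet. The main tool is a perturbative construction of smooth Siegel disks which controls all their preimages at once.
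\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F46, 37F50}
\keywords{Julia set; Sierpi\'nski carpet; asymptotic value; Siegel disk; bifurcation locus}
\maketitle

\section{Introduction}

\subsection{Backgrounds}

A \emph{Sierpi\'nski carpet}, or \emph{carpet}, is a nowhere dense, locally connected continuum in $\EC$ whose complement consists of infinitely many Jordan domains with pairwise disjoint closures \cite{Why58}. The Julia set $J(f)$ of a transcendental entire function is called a carpet when $J(f)\cup\{\infty\}$ is one. Carpet Julia sets were discovered among rational maps by Milnor and Tan Lei \cite{Mil93}, and among entire functions by Morosawa \cite{Mor99}, in a family conjugate to
\begin{equation}\label{equ:Morosawa}
z\mapsto\lambda\big(1+(z-1)e^z\big),\qquad \lambda\in\C\setminus\{0\}.
\end{equation}
For further examples and for criteria of local connectivity, see \cite{BM02}, \cite{BFR15}, \cite{ARS22} and \cite{YZZ25}.

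Su and Yang \cite[Theorem 1.3]{SY26} recently proved that carpet parameters are dense in the bifurcation locus of a one-dimensional natural family of finite type entire functions, under the following assumptions. There are no asymptotic values, and the critical points have bounded multiplicity. Just one critical value is active, and it is the image of a critical point which is not persistently Picard exceptional. Finally, either all other critical values are preperiodic in the Julia set, or there is only one other, lying in a fixed immediate attracting or parabolic basin.

Their proof finds a parabolic parameter in a small copy of a generalized Mandelbrot set (\cite{McM00}, \cite{ABF26}). This cannot work when the active singular value is an asymptotic value, because a basin which contains it has unbounded preimages. For example, an exponential map with an attracting or parabolic cycle never has a carpet Julia set.

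In this paper we show that carpets are nevertheless dense, and that the restrictions on the nature of the active singular value can all be removed.

\subsection{Main results}

We write $f^n$ for the iterates of $f$, $F(f)$ for its Fatou set, $S(f)$ for its set of singular values in $\C$, and $\MP(f)$ for the closure of $\bigcup_{n\geq0}f^n(S(f))$. The function has \emph{finite type} if $S(f)$ is finite. Throughout, $(f_\lambda)_{\lambda\in\Lambda}$ is a natural family of finite type transcendental entire functions over a connected complex manifold of any dimension, and $\Bif$ is its bifurcation locus (see \S\ref{sec:families}). We call $\lambda$ a \emph{carpet parameter} if $J(f_\lambda)$ is a carpet.

We say that the family has \emph{one active singular orbit} if $\Bif\neq\emptyset$ and there is a singular value $v$ such that each singular value $w$ either is passive on all of $\Lambda$, or satisfies an identity $f_\lambda^m(w(\lambda))\equiv f_\lambda^n(v(\lambda))$. We call $w$ \emph{passive} or \emph{active} accordingly.

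\begin{thm}\label{thm:main}
Suppose that $(f_\lambda)_{\lambda\in\Lambda}$ has one active singular orbit, and that for some $\lambda_*\in\Lambda$ all cycles of $f_{\lambda_*}$ are repelling. Then the carpet parameters in $\Bif$ are dense in $\Bif$.

More precisely, for a dense set of $\lambda\in\Bif$ the Julia set is a carpet, the Fatou set consists of one cycle of Siegel disks and its preimages, and every Fatou component is bounded by a $C^\infty$ Jordan curve.
\end{thm}

Here any singular value may be an asymptotic value or have unbounded ramification, and the passive orbits may be infinite, recurrent or unbounded. Neither hypothesis can be omitted (see the remark at the end of \S\ref{sec:spaces}). The singular value of $z\mapsto 2\pi\ii e^z$ is mapped to a repelling fixed point, so this map has only repelling cycles and we obtain the following.

\begin{cor}\label{cor:exp}
Carpet parameters are dense in the bifurcation locus of the exponential family $z\mapsto\lambda e^z$.
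\end{cor}

We know of no earlier example of an exponential map whose Julia set is locally connected and different from $\C$.

\medskip
A persistent basin can rule out carpets. To describe when it does, suppose that each passive singular value $w$ has one of the following types.
\begin{itemize}
\item[(J)] For all $\lambda$, the orbit of $w(\lambda)$ lies in $J(f_\lambda)$, and it is finite or tends to $\infty$.
\item[(F)] For all $\lambda$, $w(\lambda)$ lies in an attracting or parabolic basin. The critical points over $w$ have bounded multiplicity, and for $\lambda\in\Bif$ no other passive singular value lies in the same Fatou component.
\end{itemize}
Let $\MU_\lambda$ be the finite set of periodic Fatou components visited by the values of type (F). We call $\lambda\in\Bif$ \emph{unobstructed} if
\begin{itemize}
\item[(U1)] no value of type (F) is an asymptotic value;
\item[(U2)] the members of $\MU_\lambda$ are bounded Jordan domains, whose closures are pairwise disjoint and miss the orbits of the values of type (J); and
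\item[(U3)] if $U\in\MU_\lambda$ has period $p$, then $\overline U$ is the filled Julia set of a polynomial-like restriction of $f_\lambda^p$.
\end{itemize}

\begin{thm}\label{thm:basins}
Suppose that $(f_\lambda)_{\lambda\in\Lambda}$ has one active singular orbit and that each passive singular value has type \textup{(J)} or \textup{(F)}. Then the set $\MO$ of unobstructed parameters is open in $\Bif$, and the carpet parameters in $\Bif$ form a dense subset of $\MO$. In particular, they are dense in $\Bif$ if and only if $\MO$ is.
\end{thm}

\begin{cor}\label{cor:SY}
In the setting of Theorem \ref{thm:basins}, carpet parameters are dense in $\Bif$ in each of the following cases:
\begin{enumerate}
\item there is no value of type \textup{(F)};
\item there is no value of type \textup{(J)}, no value of type \textup{(F)} is asymptotic, and $\MU_\lambda$ has a single member for each $\lambda\in\Bif$.
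\end{enumerate}
\end{cor}

These two cases contain the two alternatives of \cite[Theorem 1.3]{SY26}. Case (a) also covers the family $\lambda e^{z^2}$, which is excluded there, and case (b) covers Morosawa's family \eqref{equ:Morosawa}, in which the asymptotic value $\lambda$ is active.

Entire functions $f$ and $g$ are \emph{quasiconformally equivalent} if $g=\varphi\circ f\circ\psi^{-1}$ for quasiconformal homeomorphisms $\varphi,\psi$ of $\C$. For finite type functions, the equivalence classes are the parameter spaces of Eremenko and Lyubich \cite{EL92}. Theorem \ref{thm:main} produces carpets in all of them.

\begin{thm}\label{thm:every}
Every transcendental entire function of finite type is quasiconformally equivalent to one whose Julia set is a Sierpi\'nski carpet.
\end{thm}

Our results do not decide the density question for a family with a persistent non-repelling cycle when some passive value has neither type (J) nor type (F). This is the case, for instance, when there is a persistent Siegel disk.

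\medskip
The carpets with Siegel disks in \cite{FY20} and \cite[Theorem 1.4]{SY26} come from quadratic-like restrictions, which confine the postsingular set. We have no such control. Instead we use the construction of smooth Siegel disks by Avila, Buff and Ch\'eritat (\cite{ABC04}, \cite{ABC20}; see also \cite{Gey08}), the first such disks being due to P\'erez-Marco. There the final Siegel disk is a limit of invariant subdisks, each compactly contained in the Siegel disk of a nearby map. Our observation is that the room around such a subdisk controls \emph{all} its iterated preimages, uniformly under the perturbation (Lemma \ref{lem:sizes}). This room lies in the Fatou set, so it does not matter where the singular orbits go in the Julia set.

\medskip
The paper is organized as follows. In \S\ref{sec:families} we collect known facts and find arcs of indifferent parameters in $\Bif$. In \S\ref{sec:radius} we study the conformal radius of the Siegel disk along such an arc. Theorem \ref{thm:main} is proved in \S\ref{sec:Siegel}, Theorem \ref{thm:basins} and Corollary \ref{cor:SY} in \S\ref{sec:basins}, and Theorem \ref{thm:every} in \S\ref{sec:spaces}. Diameters are spherical, $\D_\rho=\{|z|<\rho\}$ and $\D=\D_1$.

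\section{Indifferent cycles in transcendental bifurcations}\label{sec:families}

In this section we recall what we need about finite type functions and natural families, and then locate indifferent cycles of high period.

\subsection{Finite type functions}

For the following standard facts, see \cite{EL92}, \cite{Ber93}, \cite{Mih10} and \cite[\S2]{BFR15}.

\begin{thm}\label{thm:basic}
Let $f$ be a transcendental entire function of finite type.
\begin{enumerate}
\item Every Fatou component is simply connected, and is eventually mapped into an immediate attracting or parabolic basin or a Siegel disk.
\item Every cycle of immediate attracting or parabolic basins contains a singular value. An attracting cycle with non-zero multiplier attracts a singular value with infinite orbit.
\item Cremer points and boundary points of Siegel disks are non-isolated points of $\MP(f)$.
\item Let $V\neq\C$ be a simply connected domain containing at most one singular value $w$. Each component $V'$ of $f^{-1}(V)$ is simply connected, and $f:V'\to V$ is either proper with at most one critical point, or a universal covering of $V\setminus\{w\}$. The latter occurs for some $V'$ exactly when $w$ is an asymptotic value.
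\end{enumerate}
\end{thm}

A non-empty Fatou set is dense, so Whyburn's theorem \cite{Why58} gives the following criterion.

\begin{lem}\label{lem:Whyburn}
Suppose that $F(f)\neq\emptyset$, that its components are bounded Jordan domains with pairwise disjoint closures, and that for each $\varepsilon>0$ only finitely many of them have diameter greater than $\varepsilon$. Then $J(f)$ is a carpet.
\end{lem}

\subsection{$J$-stability}

\begin{defi}[Natural family]
A holomorphic family of entire functions is \emph{natural} if $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$ for a fixed $f$ and quasiconformal homeomorphisms $\varphi_\lambda,\psi_\lambda$ of $\C$ which are holomorphic in $\lambda$. Each singular value is then a holomorphic function $w(\lambda)$. It is \emph{passive} at $\lambda_0$ if the functions $\lambda\mapsto f_\lambda^n(w(\lambda))$ form a normal family near $\lambda_0$, and \emph{active} at $\lambda_0$ otherwise. The \emph{bifurcation locus} $\Bif$ is the set of parameters near which the Julia set does not move holomorphically.
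\end{defi}

\begin{thm}[{\cite{EL92}, \cite[Theorem E]{ABF23}}]\label{thm:stable}
For a simply connected domain $W\subset\Lambda$, the following are equivalent: $W\cap\Bif=\emptyset$; all singular values are passive on $W$; the periods of attracting cycles are bounded on $W$; the number of attracting cycles is constant on $W$; no $f_\lambda$ with $\lambda\in W$ has a non-persistent parabolic cycle.
\end{thm}

We use two familiar facts about a singular value $v$. If $v$ is active at $\lambda_0$ and $y_1,y_2$ are distinct repelling periodic points of $f_{\lambda_0}$, then by Montel's theorem a relation $f_\lambda^n(v(\lambda))=y_i(\lambda)$ holds, but not identically, at parameters arbitrarily close to $\lambda_0$. Conversely, $v$ is active at any parameter where it lands on a repelling cycle non-persistently.

Let $\Per_p=\{(\lambda,z)\in\Lambda\times\C:f_\lambda^p(z)=z\}$. The multiplier $(f_\lambda^p)'(z)$ is a holomorphic function on this analytic set. Eremenko and Lyubich proved that periodic points of finite type entire functions cannot escape to infinity along a path of parameters (\cite[Theorem 2]{EL92}; see also \cite[Theorem A]{ABF23} and the discussion following it). We use this in the following form.

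\begin{thm}\label{thm:EL}
Every irreducible component of $\Per_p$ projects onto $\Lambda$.
\end{thm}

The restriction of a natural family to a holomorphic disk in $\Lambda$ is natural, and its bifurcation locus is contained in $\Bif$.

\subsection{Arcs of indifferent parameters}

\begin{lem}\label{lem:arc}
Let $W\subset\Lambda$ be an open set meeting $\Bif$, and let $p_0\geq1$. There are a disk $\Sigma\subset\C$ centered on $\R$, a holomorphic embedding $t\mapsto\lambda(t)$ of $\Sigma$ into $W$, and a holomorphic function $a(t)$, such that $a(t)$ is a periodic point of $f_t:=f_{\lambda(t)}$ with constant exact period $p>p_0$ and multiplier $e^{2\pi\ii t}$. Every $t\in I:=\Sigma\cap\R$ is a bifurcation parameter of $(f_t)_{t\in\Sigma}$, and so $\lambda(I)\subset\Bif$.
\end{lem}

\begin{proof}
We may assume that $W$ is a coordinate ball around $\lambda_0\in\Bif$, and that $p_0$ exceeds the periods of the finitely many attracting cycles of $f_{\lambda_0}$. By Theorem \ref{thm:stable}, some $f_{\lambda_1}$ with $\lambda_1\in W$ has an attracting periodic point $z_1$ of period $p>p_0$. Restrict the family to the intersection of $W$ with the complex line through $\lambda_0$ and $\lambda_1$. Let $X$ be the irreducible component of the curve $\Per_p$ through $(\lambda_1,z_1)$.

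By Theorem \ref{thm:EL}, $X$ has a point over $\lambda_0$. This point is not attracting, for otherwise its period $p'$ would be less than $p$, and the implicit function theorem would give $X\subset\Per_{p'}$. Hence the multiplier is non-constant on $X$ and has modulus one at uncountably many points. At all but countably many of them, $X$ is locally a graph over the line, the period is exactly $p$, and the multiplier is a local coordinate. This gives $\Sigma$. The last assertion holds because each rational $t$ gives a non-persistent parabolic cycle.
\end{proof}

\section{Conformal radii of Siegel disks}\label{sec:radius}

In this section we consider a family $(f_t)_{t\in\Sigma}$ as in Lemma \ref{lem:arc}, and show that an arbitrarily small perturbation can lower the conformal radius by a prescribed amount. This is a variant of results in \cite{Ris99}, \cite{ABC04} and \cite{ABC20}. We give a proof because our perturbations have to avoid a given countable set.

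\subsection{Siegel's theorem}

We need the classical theorem with a smallness condition which is linear in the Diophantine constant. The proof is the usual Newton iteration (compare \cite[\S II.6]{CG93}).

\begin{lem}\label{lem:KAM}
For $0<\eta<1/2$ there is $c>0$ with the following property. Let $0<\gamma\leq1$, $|\mu|=1$ and $|\mu^n-1|\geq\gamma n^{-3}$ for all $n\geq1$. If $g(z)=\mu z+O(z^2)$ is holomorphic and $|g(z)-\mu z|\leq c\gamma$ on $\D$, then there is a univalent map $h:\D_{1-\eta}\to\D$ with $h(z)=z+O(z^2)$ and $g(h(z))=h(\mu z)$.
\end{lem}

\begin{proof}
Suppose that $g(z)=\mu z+u(z)$, where $u=\sum_{n\geq2}u_nz^n$ and $|u|\leq\gamma\varepsilon$ on $\D_\rho$, $1/2\leq\rho\leq1$. The function $w=\sum u_nz^n/(\mu^n-\mu)$ solves $w(\mu z)-\mu w(z)=u(z)$. By Cauchy's estimates, $|w|,|w'|\leq C\varepsilon\sigma^{-5}$ on $\D_{\rho-\sigma}$, with an absolute constant $C\geq1$.

Assume that $x:=2C\varepsilon\sigma^{-6}\leq1$. Then $H=\mathrm{id}+w$ satisfies $|H(z)-z|\leq\sigma/2$ and $|H(z)-H(z')|\geq|z-z'|/2$ on $\D_{\rho-\sigma}$. So $g_1=H^{-1}\circ g\circ H$ is defined on $\D_{\rho-4\sigma}$. There we have
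\[
H(g_1(z))-H(\mu z)=u(z+w(z))-u(z),
\]
which gives $|g_1(z)-\mu z|\leq\gamma\cdot2C\varepsilon^2\sigma^{-6}$.

Iterate this step, starting from $\rho_0=1$ and $\varepsilon_0=c$, with $\sigma_k=2^{-k-3}\eta$. Then $\sum4\sigma_k=\eta$ and $x_{k+1}=64x_k^2$. If $c$ is so small that $x_0\leq1/128$, then $x_k$ decreases to $0$. The maps $H_0\circ\cdots\circ H_k:\D_{1-\eta}\to\D$ are univalent and tangent to the identity, and any limit $h$ of them has the required properties.
\end{proof}

\subsection{Lowering the conformal radius}

For $t\in I$, let $\Delta_t$ be the Siegel disk of $f_t$ centered at $a(t)$, and $r(t)$ its conformal radius. If there is no such disk, put $\Delta_t=\emptyset$ and $r(t)=0$. Thus $r=0$ on $\Q$, and $r>0$ almost everywhere by Siegel's theorem. If $r(t)>0$, let $\phi_t:\D_{r(t)}\to\Delta_t$ be the linearizing map with $\phi_t(0)=a(t)$ and $\phi_t'(0)=1$.

Fix $t\in I$ and $0<\rho<r(t)$. For $\tau\in\Sigma$ close to $t$, put $\Phi_\tau=\phi_t+a(\tau)-a(t)$. Then $g_\tau=\Phi_\tau^{-1}\circ f_\tau^p\circ\Phi_\tau$ is univalent near $\overline\D_\rho$, and
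\begin{equation}\label{equ:normal}
g_\tau(z)=z\exp\big(2\pi\ii t+(\tau-t)u(\tau,z)\big),\qquad u(\tau,0)=2\pi\ii,
\end{equation}
where $u$ is holomorphic in both variables.

\begin{lem}\label{lem:radius}
Let $t\in I$ and $\rho>0$.
\begin{enumerate}
\item If $t_k\to t$ in $I$ and $r(t_k)\geq\rho$, then $r(t)\geq\rho$ and $\phi_{t_k}\to\phi_t$ locally uniformly on $\D_\rho$. In particular, $r$ is upper semicontinuous.
\item If $r(t)>\rho$, then $t$ is a Lebesgue density point of $\{r>\rho\}$.
\item If $r(t)>\rho$ and $Z$ is countable, then there are $t_k\in I\setminus Z$ with $t_k\to t$ and $r(t_k)\to\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Koebe's theorem the $\phi_{t_k}$ form a normal family on $\D_\rho$. Any limit is univalent and conjugates the rotation $z\mapsto e^{2\pi\ii t}z$ to $f_t^p$. No iterate of $f_t$ is the identity, so $t$ is irrational, and the limit is a restriction of $\phi_t$.

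(b) Choose $\rho'<r(t)$ and $0<\eta<1/2$ with $(1-\eta)\rho'>\rho$. By \eqref{equ:normal} there is $K>0$ such that, for small $\delta$ and real $\tau$ with $|\tau-t|\leq\delta$, the map $g_\tau(\rho'z)/\rho'$ differs from $e^{2\pi\ii\tau}z$ by at most $K\delta$ on $\D$. Put $\gamma=K\delta/c$. By Lemma \ref{lem:KAM}, $r(\tau)>\rho$ unless $|e^{2\pi\ii n\tau}-1|<\gamma n^{-3}$ for some $n$. For each $n$ this excludes a set of measure at most $\gamma n^{-3}$. As $t$ is irrational, only the $n\geq N(\delta)$ exclude anything, where $N(\delta)\to\infty$ as $\delta\to0$. So the excluded set has measure $o(\delta)$.

(c) We use Avila's intermediate value argument \cite{Avi03}. Take a rational $b<t$ close to $t$. By (a) there is a least $x\in[b,t]$ with $r(x)\geq\rho$, and $x>b$. By (b) and the minimality of $x$, we have $r(x)=\rho$. By (a) and (b) at $x$, there are points of $I\setminus Z$ arbitrarily close to $x$ at which $r$ is arbitrarily close to $\rho$.
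\end{proof}

\section{Carpet Julia sets with smooth Siegel disks}\label{sec:Siegel}

In this section we prove Theorem \ref{thm:main}, whose hypotheses are assumed throughout.

\subsection{Cycles and singular orbits}

A singular value $w$ is \emph{persistently preperiodic} if $f_\lambda^{n+q}(w(\lambda))\equiv f_\lambda^n(w(\lambda))$ for some $n\geq0$ and $q\geq1$. Fix such a $q$ for each of these values, and let $p_0\geq1$ be an upper bound for these numbers.

\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item If $f_\lambda$ has an indifferent cycle, then $\lambda\in\Bif$.
\item A passive singular value which lies in an attracting basin for some parameter is persistently preperiodic.
\item Each $f_\lambda$ has at most one attracting cycle, and it has none if $\lambda\in\Bif$.
\end{enumerate}
\end{lem}

\begin{proof}
Every irreducible component of $\Per_q$ has a point over $\lambda_*$. So the multiplier is non-constant on each component which contains a non-repelling point. By the open mapping theorem, an indifferent cycle can then be perturbed to a non-persistent parabolic one. This proves (a).

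Let $w$ be as in (b), and let $q$ be the period of the attracting cycle. The functions $f_\lambda^{nq}(w(\lambda))$ converge on an open set. By Vitali's theorem they converge on $\Lambda$ to a holomorphic function $b(\lambda)$, which is fixed by $f_\lambda^q$. For $\lambda$ near $\lambda_*$ this point is repelling, so the orbit of $w(\lambda)$ lands on it. By Baire's theorem and the identity principle, $f_\lambda^{nq}(w(\lambda))\equiv b(\lambda)$ for some $n$.

An attracting cycle persists on an open set of parameters, and its multiplier is non-zero on an open dense subset of it. There it attracts a singular value with infinite orbit. This value is active by (b), so the cycle attracts $v$. Hence two attracting cycles cannot coexist. If $f_\lambda$ has one, then the number of attracting cycles is constant near $\lambda$, and so $\lambda\notin\Bif$.
\end{proof}

Let $W$ be any open set meeting $\Bif$. For the rest of the section, $(f_t)_{t\in\Sigma}$ is the family given by Lemma \ref{lem:arc} for $W$ and $p_0$. Since $p>p_0$, Lemma \ref{lem:cycles}(b) shows that
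\begin{equation}\label{equ:passive}
\text{for }\im t>0\text{, the cycle of }a(t)\text{ attracts no passive singular value.}
\end{equation}

\begin{lem}\label{lem:Z}
There is a countable set $Z\subset I$ such that for $t\in I\setminus Z$, all cycles of $f_t$ other than that of $a(t)$ are repelling.
\end{lem}

\begin{proof}
There are no attracting cycles for $t\in I$, by Lemma \ref{lem:cycles}(c). Suppose that there is a second indifferent cycle for uncountably many $t\in I$. Apart from countably many points, the curves $\Per_q$ over $\Sigma$ are covered by countably many graphs of holomorphic functions on disks. One of them, say $b:\Sigma'\to\C$, carries uncountably many of these cycles. By real analyticity its multiplier has modulus one on $\Sigma'\cap\R$. This multiplier is not constant, since by Lemma \ref{lem:cycles}(a) and (c) there are no indifferent cycles for $\im t>0$.

Shrinking $\Sigma'$ around a suitable real point, we may assume that the cycle of $b$ is distinct from that of $a$ and is attracting on one of the two halves of $\Sigma'\setminus\R$. By Lemma \ref{lem:cycles}(c) this is the lower half, and no further attracting cycle occurs over $\Sigma'$. So the periods of attracting cycles are bounded on $\Sigma'$. By Theorem \ref{thm:stable}, this contradicts the last assertion of Lemma \ref{lem:arc}.
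\end{proof}

A priori, a passive orbit could accumulate on $\partial\Delta_t$ and leave the active one free to enter $\Delta_t$. We exclude this by approaching $t$ from the attracting side, an idea which goes back to Yoccoz \cite{Yoc95} (see also \cite{BP08}).

\begin{lem}\label{lem:no-capture}
For $t\in I$, no singular orbit of $f_t$ meets $\Delta_t$.
\end{lem}

\begin{proof}
Suppose that one does. If an orbit meets $\Delta_t$, it does so within a single invariant circle, or only at the center. So there are $0<\rho_1<\rho_2<r(t)$ such that all points of singular orbits in $\Delta_t$ lie in $\phi_t(\D_{\rho_1})$.

Use \eqref{equ:normal} with $\rho=\rho_2$ and $\tau=t+\ii\delta$, where $\delta>0$. As $t$ is irrational, the averages $\frac1N\sum_{j<N}u(t,e^{2\pi\ii jt}z)$ tend to $2\pi\ii$ uniformly on $\overline\D_{\rho_2}$. Fix $N$ such that their imaginary part exceeds $1$. Then
\[
\log|g_\tau^N(z)/z|\leq-N\delta+O(\delta^2)\quad\text{on }\overline\D_{\rho_2}.
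\]
Put $G=f_\tau^{pN}$ and $\Omega_i=\Phi_\tau(\D_{\rho_i})$. For small $\delta$, the map $G$ is univalent near $\overline\Omega_2$, and
\[
G(\Omega_1)\subset\Omega_1\Subset G(\Omega_2)\Subset\Omega_2 .
\]
In particular, $\overline\Omega_2$ lies in the immediate basin of $a(\tau)$. By \eqref{equ:passive}, no passive orbit of $f_\tau$ meets $\overline\Omega_2$. By continuity, the singular orbit of $f_t$ which meets $\Delta_t$ is therefore active. Hence all active orbits of $f_t$ meet $\Delta_t$.

Let $w$ be active, with $f_t^m(w)\in\Delta_t$. For small $\delta$, the points $f_\tau^n(w)$ with $n<m+pN$ avoid $A=\overline\Omega_2\setminus\Omega_1$, and those with $n=m+pj$, $0\leq j<N$, lie in $\Omega_1$. Every later point then lies in $\Omega_1$ or in the immediate basin of another point of the cycle. Thus no singular orbit of $f_\tau$ meets $A$.

Set $V_0=G(\Omega_2)$ and $V_1=\Omega_2$. Suppose that we have Jordan domains $V_0\Subset\cdots\Subset V_k$ such that $G:\overline V_j\to\overline V_{j-1}$ is a homeomorphism for $1\leq j\leq k$. The annulus $\overline V_k\setminus V_{k-1}$ is mapped into $A$ by $G^{k-1}$. So it contains none of the finitely many singular values of $G$, and $G$ is a covering over a slightly larger open annulus. The inverse branch $V_{k-1}\to V_k$ is single-valued along a core curve of that annulus, so it extends to a neighborhood of $\overline V_k$. Let $V_{k+1}$ be the image of $V_k$, and continue.

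Now $G$ is an automorphism of the simply connected domain $\bigcup V_k$, with an attracting fixed point. By the Schwarz lemma this domain is $\C$, which is absurd.
\end{proof}

\subsection{Sizes of the preimages}

Fix $s>0$, and let $t\in I$ satisfy $r(t)\geq s$. If a Fatou component $D$ of $f_t$ is eventually mapped to $\Delta_t$, its \emph{level} $\ell(D)$ is the least $n\geq0$ with $f_t^n(D)\subset\Delta_t$. By Lemma \ref{lem:no-capture}, $f_t^{\ell(D)}:D\to\Delta_t$ is conformal. Define
\[
h_D=\big(f_t^{\ell(D)}|_D\big)^{-1}\circ\phi_t,\qquad
d_N(t)=\sup\{\diam h_D(\D_s):\ell(D)\geq N\}.
\]
Since $f_t^p$ is injective on $\Delta_t$, the point $h_D(0)$ is the only iterated preimage of $a(t)$ in $D$, and $\ell(D)$ is the first time its orbit hits $a(t)$. The next lemma is the key step.

\begin{lem}\label{lem:sizes}
Let $t_k\to t$ in $I$, with $r(t_k)\geq s$.
\begin{enumerate}
\item For each $N$, we have $d_N(t)\leq\liminf d_N(t_k)$.
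\item If $t\notin Z$ and $\liminf r(t_k)>s$, then $d_N(t_k)\to d_N(t)$ for each $N$.
\item If $t\notin Z$ and $r(t)>s$, then $d_N(t)\to0$ as $N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ have level $n\geq N$ for $f_t$, and let $s'<s$. The map $f_t^n$ is univalent near $h_D(\overline\D_{s'})$, and $\phi_{t_k}\to\phi_t$ on $\D_s$. So for large $k$ there are holomorphic maps $h_k$ with $f_{t_k}^n\circ h_k=\phi_{t_k}$ which converge uniformly to $h_D$ on $\D_{s'}$. For large $k$ the orbit of $h_k(0)$ first hits $a(t_k)$ at time $n$. Hence $h_k$ is a restriction of $h_{D_k}$ for a component $D_k$ of level $n$, and $\diam h_D(\D_{s'})\leq\liminf d_N(t_k)$. Now let $s'\to s$.

(b) and (c). Let $t\notin Z$ and $s<\rho<\liminf r(t_k)$. Consider any sequence of Fatou components $D_k$ of $f_{t_k}$ such that $h_k=h_{D_k}$ satisfies $\diam h_k(\D_s)\geq\varepsilon>0$. We claim that the levels $\ell(D_k)$ are bounded.

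The maps $h_k$ omit $\infty$ and the continuations of two repelling periodic points of $f_t$, so they form a normal family on $\D_\rho$. It suffices to bound the levels along a subsequence on which $h_k\to h$. As $s<\rho$, the limit is non-constant, hence univalent. So some disk $B$ around $h(0)$ lies in $D_k$ for all large $k$. Repelling periodic points persist and are dense in $J(f_t)$, so $B\subset F(f_t)$. Since $t\notin Z$, Theorem \ref{thm:basic}(a) gives $m$ with $f_t^m(B)\subset\Delta_t$. Every point of $\Delta_t$ is recurrent, so there is $l\geq1$ with
\[
f_t^{m+l}(B)\cap f_t^m(B)\neq\emptyset .
\]
By Hurwitz's theorem the same holds for $f_{t_k}$ when $k$ is large. The Fatou component of $f_{t_k}$ containing $f_{t_k}^m(B)$ is then periodic, so it belongs to the cycle of $\Delta_{t_k}$. Hence $\ell(D_k)<m+p$, and the claim follows.

The claim for the constant sequence $t_k=t$ is (c). For (b), let $0<\varepsilon<\limsup d_N(t_k)$. Along a subsequence we can choose $D_k$ as above, of constant level $n\geq N$, with $h_k\to h$. Then $f_t^n\circ h=\phi_t$. If $f_t^j(h(0))=a(t)$ for some $j<n$, then $f_{t_k}^j(h_k(0))\in\Delta_{t_k}$ for large $k$, which is false. So $h$ is a restriction of $h_D$ with $\ell(D)=n$, and $d_N(t)\geq\diam h(\D_s)\geq\varepsilon$. Together with (a), this proves (b).
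\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Since $W$ was arbitrary and $\lambda(I)\subset W\cap\Bif$, it is enough to find one suitable parameter in $I$. Enlarging $Z$ if necessary, write $Z=\{z_1,z_2,\dots\}$.

\medskip
\textit{Step 1. The induction.}
Choose $t_0\in I\setminus Z$ with $r(t_0)>0$, and put $s=r(t_0)/2$. The closed disk $\phi_{t_0}(\overline\D_s)$ and its first $p-1$ images lie in different Fatou components. So there are $\varepsilon_0>0$ and a compact interval $I_0\subset I$ centered at $t_0$ with the following property: every map within $2\varepsilon_0$ of $\phi_{t_0}$ in $C^1(\overline\D_s)$ is an embedding, and its image $K$ satisfies
\begin{equation}\label{equ:disjoint}
K\cap f_t^j(K)=\emptyset\qquad\text{for }t\in I_0\text{ and }0<j<p.
\end{equation}
For $n\geq1$ we construct $t_n\in I\setminus Z$, a compact interval $I_n\subset I_{n-1}$ centered at $t_n$, a number $0<\varepsilon_n<\varepsilon_{n-1}/2$ and an integer $N_n$ such that
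\begin{itemize}
\item[(i)] $r(t_n)>s$, $0<|I_n|<1/n$, $z_n\notin I_n$, and $r<s+1/n$ on $I_n$;
\item[(ii)] $\|\phi_{t_n}-\phi_{t_{n-1}}\|_{C^n(\overline\D_s)}<\varepsilon_{n-1}$;
\item[(iii)] for $t\in I_n$, the set $\bigcup_{j\leq n}f_t^j(S(f_t))$ has Euclidean distance greater than $2\varepsilon_n$ from $\phi_{t_n}(\overline\D_s)$;
\item[(iv)] $d_{N_j}(t_n)<1/j$ for $1\leq j\leq n$.
\end{itemize}
Given the data at stage $n-1$, pick $\rho$ with $s<\rho<\min\{r(t_{n-1}),s+1/n\}$. Lemma \ref{lem:radius}(c) gives a sequence in $I\setminus Z$ which tends to $t_{n-1}$ and along which $r\to\rho$. Let $t_n$ be a sufficiently late term. Then $t_n$ is interior to $I_{n-1}$ and $s<r(t_n)<s+1/n$. Property (ii) holds by Lemma \ref{lem:radius}(a), and (iv) holds for $j<n$ by Lemma \ref{lem:sizes}(b). Lemma \ref{lem:sizes}(c) provides $N_n$. Finally, (i) and (iii) hold for small $I_n$ and $\varepsilon_n$, by the upper semicontinuity of $r$ and Lemma \ref{lem:no-capture}.

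\medskip
\textit{Step 2. The limit Siegel disk.}
Let $t$ be the common point of the intervals $I_n$, and write $f=f_t$ and $\Delta=\Delta_t$. By (i) and Lemma \ref{lem:radius}(a), we have $t\notin Z$, $r(t)=s$ and $\phi_{t_n}\to\phi_t$ on $\D_s$. By (ii), $\phi_t$ has a $C^\infty$ extension to $\overline\D_s$, which is within $2\varepsilon_n$ of $\phi_{t_n}$ in $C^1$ for every $n\geq0$. So $\Delta$ is a bounded Jordan domain with $C^\infty$ boundary, and $K=\overline\Delta$ satisfies \eqref{equ:disjoint}. By (iii), no singular orbit of $f$ meets $\overline\Delta$.

\medskip
\textit{Step 3. The other components.}
Since $t\notin Z$, every Fatou component is a component of $f^{-n}(\Delta)$ for some $n$. The map $f^n$ has finitely many singular values, none of them in $\overline\Delta$. So it is a trivial covering over some Jordan domain containing $\overline\Delta$. Hence the components of $f^{-n}(\Delta)$ are bounded Jordan domains with $C^\infty$ boundaries and disjoint closures, and a compact subset of $\C$ meets only finitely many of them.

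Suppose that the closures of two Fatou components $D,D'$ meet. Choose $n$ with $f^n(D)=\Delta$ and $f^n(D')=f^j(\Delta)$, where $0\leq j<p$. Then $j=0$ by \eqref{equ:disjoint}, and so $D=D'$.

Since $r(t)=s$, we have $h_D(\D_s)=D$ for every $D$. By (iv) and Lemma \ref{lem:sizes}(a), all components of level at least $N_j$ have diameter at most $1/j$. Those of smaller level accumulate only at $\infty$, so only finitely many of them have diameter greater than $1/j$. By Lemma \ref{lem:Whyburn}, $J(f)$ is a carpet.
\end{proof}

\section{Density in families with persistent basins}\label{sec:basins}

In this section we prove Theorem \ref{thm:basins} and Corollary \ref{cor:SY}. A \emph{polynomial-like map} is a proper holomorphic map $g:V'\to V$ of degree at least two between Jordan domains $V'\Subset V$. Its \emph{filled Julia set} $K(g)$ consists of the points which never leave $V'$. By the straightening theorem \cite{DH85}, $g$ is quasiconformally conjugate near $K(g)$ to a polynomial near its filled Julia set.

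\subsection{Boundaries of periodic components}

\begin{lem}\label{lem:necessary}
If $f$ has finite type and $J(f)$ is a carpet, then all Fatou components are bounded, $F(f)$ contains no asymptotic value, and no singular orbit meets the boundary of a Fatou component.
\end{lem}

\begin{proof}
At most one Fatou component has $\infty$ in its closure. If $D$ were unbounded, so would be every component of $f^{-1}(D)$. Then $f^{-1}(D)=D$ and $J(f)=\partial D$, which is impossible for a carpet. Thus all components are bounded, and no curve in $F(f)$ tends to $\infty$. In particular, $F(f)$ contains no asymptotic value.

Suppose that $f^n(w)$ lies on the boundary of a Fatou component, where $w\in S(f)$. Lifting an arc which lands at $f^n(w)$, we obtain an arc in $F(f)$ which lands at $w$. If $w$ is an asymptotic value, a lift of its tail under $f$ tends to $\infty$, which is impossible. Otherwise, two different lifts land at a critical point $c$ over $w$. They lie in the same Fatou component $D$, since closures are disjoint. But $f:D\to f(D)$ is a proper map of Jordan domains, hence a Blaschke product in their Riemann coordinates. So $f|_{\overline D}$ is injective near $c$, a contradiction.
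\end{proof}

\begin{lem}\label{lem:poly-like}
Let $U$ be a component of an immediate attracting or parabolic basin of $f$, of period $p$, and let $g=f^p$. Suppose that $U$ is a bounded Jordan domain and that $g$ has no critical point on $\partial U$. Then one of the following holds:
\begin{enumerate}
\item $\overline U$ is the filled Julia set of a polynomial-like restriction of $g$;
\item $\partial U$ contains a periodic point of $g$ with multiplier $1$ which attracts a periodic Fatou component other than $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g:\overline U\to\overline U$ is conjugate to a Blaschke product of degree $d\geq2$ on $\overline\D$, so it is open. As $g$ is locally injective along $\partial U$, it sends nearby points outside $\overline U$ to points outside $\overline U$. Conjugating by a Riemann map of $\EC\setminus\overline U$ and reflecting, we obtain the external map $e$ of \cite{DH85}. It is a real analytic covering of the unit circle, of degree $d$ and without critical points.

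If all periodic points of $e$ on the circle are repelling, then $e$ is expanding by Ma\~n\'e's theorem \cite[Theorem A]{Man85}. So it restricts to a covering $A'\to A$ between annular neighborhoods $A'\Subset A$ of the circle, and only the circle stays in $A'$ forever. Attaching the outer halves of these annuli to $\overline U$ gives (a).

Otherwise, $e$ has a periodic point on the circle, of some period $k$, with multiplier in $(0,1]$. By symmetry, it attracts under $e^k$ a connected invariant open set outside $\overline\D$. Hence the corresponding point $z\in\partial U$, which has period $k$, attracts a $g^k$-invariant Fatou component other than $U$. As $z\in J(f)$, the snail lemma gives $(g^k)'(z)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basins}}

\begin{proof}
\textit{Step 1. Carpet parameters are unobstructed.}
Let $\lambda\in\Bif$ be a carpet parameter. Lemma \ref{lem:necessary} gives (U1) and (U2), and shows that no iterate of $f_\lambda$ has a critical point on the boundary of a Fatou component. Case (b) of Lemma \ref{lem:poly-like} would make two Fatou components touch. So (U3) holds.

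\medskip
\textit{Step 2. The set $\MO$ is open.}
Let $w$ have type (F). For each $\lambda$, the sequence $f_\lambda^{nq}(w(\lambda))$ converges for some $q$. By Baire's theorem, one $q$ works on a somewhere dense set. By Vitali's theorem the sequence then converges on $\Lambda$ to a holomorphic function $b(\lambda)$, which is a non-repelling fixed point of $f_\lambda^q$. By the maximum principle, it is either always attracting or parabolic with constant multiplier.

Let $\lambda_0\in\MO$, and let $U\in\MU_{\lambda_0}$ have period $p$. Let $g$ be the restriction of $f_{\lambda_0}^p$ given by (U3). Since $U$ is the interior of $K(g)$, it is completely invariant under $g$. By the Riemann--Hurwitz formula it contains all critical points of $g$. If $U$ is parabolic, its parabolic point has just one attracting petal, because small petals lie in the interior of $K(g)$. By the previous paragraph this point stays parabolic for $\lambda$ near $\lambda_0$, and so it keeps one petal, of definite size. Thus, in both the attracting and the parabolic case, any given compact subset of $U$ lies in the corresponding immediate basin $U_\lambda$ for $\lambda$ near $\lambda_0$.

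After a slight shrinking of its domain, $g$ persists as a polynomial-like restriction $g_\lambda$ of $f_\lambda^p$. Since $\partial K(g_\lambda)\subset J(f_\lambda)$, the domain $U_\lambda$ is an invariant component of the interior of $K(g_\lambda)$. It contains all critical points of $g_\lambda$. A polynomial with all finite critical points in one bounded invariant attracting or parabolic component has a locally connected Julia set \cite[\S V.4]{CG93}, and this component is a completely invariant Jordan domain. By straightening, $U_\lambda$ is a Jordan domain and $K(g_\lambda)=\overline U_\lambda$.

For $\lambda$ near $\lambda_0$ we have $\MU_\lambda=\{U_\lambda:U\in\MU_{\lambda_0}\}$. The sets $K(g_\lambda)$ vary upper semicontinuously, and the passive orbits are spherically equicontinuous in $\lambda$. At $\lambda_0$ the orbits of type (J) have positive spherical distance from each $\overline U$. So (U2) persists, as do (U1) and (U3).

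\medskip
\textit{Step 3. Choice of a parameter.}
Let $\lambda_0\in\MO$. For $\lambda$ near $\lambda_0$, the set $X_\lambda=\bigcup_{U\in\MU_\lambda}\overline U$ is compact and forward invariant. As $J(f_{\lambda_0})$ is perfect and unbounded, there is a repelling cycle $Y$ of period at least two outside $X_{\lambda_0}$. It stays outside $X_\lambda$ for nearby $\lambda$. Arbitrarily close to $\lambda_0$ there is $\lambda_1\in\MO$ at which $v$, and hence every active singular value, lands on $Y$. Put $f=f_{\lambda_1}$ and $\MU=\MU_{\lambda_1}$. The points of singular orbits outside $\bigcup_{U\in\MU}U$ form a closed discrete subset of $\C$ which is disjoint from $X_{\lambda_1}$.

If $\MU=\emptyset$, then $\MP(f)$ is a discrete subset of $J(f)$. By Theorem \ref{thm:basic}(b) and (c), all cycles of $f$ are repelling, and Theorem \ref{thm:main} finishes the proof. So assume that $\MU\neq\emptyset$. We show that $J(f)$ is a carpet. Since $\MP(f)$ is countable, $f$ has no Siegel disks. By Theorem \ref{thm:basic}(a) and (b), every Fatou component is eventually mapped to a member of $\MU$.

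\medskip
\textit{Step 4. Disjoint closures.}
Choose pairwise disjoint bounded Jordan domains $V_U\supset\overline U$, for $U\in\MU$, such that $V_U\setminus U$ meets no singular orbit. In particular, they avoid $Y$. We claim that each component $V$ of $f^{-n}(V_U)$ is simply connected, is mapped properly onto $V_U$, and meets $f^{-n}(U)$ in a single Jordan domain $D\Subset V$.

This is clear for $n=0$. If it holds for $V$, then any singular value in $V$ lies in the Fatou component $D$, and so has type (F). There is at most one such value, and by (U1) it is not asymptotic. Theorem \ref{thm:basic}(d) now gives the claim for the components of $f^{-1}(V)$.

Any two Fatou components are mapped to members of $\MU$ by a common iterate. So by the claim, all Fatou components are bounded Jordan domains with pairwise disjoint closures.

\medskip
\textit{Step 5. Diameters.}
We use the standard shrinking argument for pullbacks of bounded degree (compare \cite{BM02}). Let $d\geq1$ bound the local degrees over the values of type (F). If $n$ is the first time that $D$ is mapped to a member of $\MU$, then $f(D),\dots,f^n(D)$ are distinct. So $f^n:V\to V_U$ has degree at most $d'=d^{\#S(f)}$.

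Suppose that infinitely many distinct components $D_k$ have diameter at least $\varepsilon$. We may assume that they all first land on the same $U\in\MU$, at times $n_k$. Let $V_k\supset D_k$ be as in Step 4. Take Riemann maps $\chi:\D\to V_U$ and $h_k:\D\to V_k$ with $f^{n_k}(h_k(0))=\chi(0)\in U$. Then $B_k=\chi^{-1}\circ f^{n_k}\circ h_k$ is a Blaschke product of degree at most $d'$ which fixes $0$. There is $\delta>0$, independent of $k$, such that
\[
\D_\delta\subset h_k^{-1}(D_k)=B_k^{-1}(\chi^{-1}(U))\subset\D_{1-\delta}.
\]
The first inclusion follows from the Schwarz lemma. For the second, this connected set contains $0$ and is covered by at most $d'$ hyperbolic disks of bounded radius, centered at the zeros of $B_k$.

The maps $h_k$ omit $Y\cup\{\infty\}$, so a subsequence converges. The limit is non-constant by the second inclusion. By the first, infinitely many $D_k$ then have a common point, which is absurd. By Lemma \ref{lem:Whyburn}, $J(f)$ is a carpet.
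\end{proof}

\subsection{Proof of Corollary \ref{cor:SY}}

We use a special case of the theorem of Alhamed, Rempe and Sixsmith on immediate basins of strongly geometrically finite functions \cite[\S10]{ARS22}.

\begin{thm}\label{thm:ARS}
Let $f$ have finite type, with all singular values in attracting or parabolic basins. An invariant Fatou component which contains no asymptotic curve and only finitely many critical points is a bounded Jordan domain.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:SY}]
In case (a) we have $\MO=\Bif$. In case (b), Lemma \ref{lem:arc} with $t\in\Q\setminus\Z$ gives a dense set of $\lambda\in\Bif$ for which $f_\lambda$ has a parabolic cycle $Y$ of period greater than one and multiplier different from $1$. We show that these parameters are unobstructed.

The only member $U$ of $\MU_\lambda$ is invariant, and all passive orbits enter it. So $Y$ attracts an active singular value, and hence all of them. Thus $S(f_\lambda)\subset F(f_\lambda)$, and $U$ contains just one singular value, which is not asymptotic. By Theorems \ref{thm:basic}(d) and \ref{thm:ARS}, $U$ is a bounded Jordan domain, which gives (U2). There is no critical point on $\partial U$. By Theorem \ref{thm:basic}(b), every periodic parabolic component other than $U$ is attracted by $Y$, whose multiplier is not $1$. So case (b) of Lemma \ref{lem:poly-like} is excluded, and (U3) holds.
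\end{proof}

\section{Carpet Julia sets in every parameter space}\label{sec:spaces}

In this section we prove Theorem \ref{thm:every}. In the class of a given function we construct a family whose singular values all have the same image, and then apply Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:every}]
\textit{Step 1. Moving the singular values.}
After a quasiconformal equivalence, we may assume that $S(f)\subset\{0,1,\dots,q\}$ with $q\geq1$. Let $\chi$ be a smooth function supported in $\D_{1/2}$ with $\chi(0)=1$. For small $\eta>0$, let $Q$ be the polydisk of all $a=(a_0,\dots,a_q)$ with $a_0=0$, $a_1=1$ and $|a_j-j|<\eta$. (It is a point if $q=1$.) For $a$ in a neighborhood of $\overline Q$, the map
\[
\varphi_a(z)=z+\sum_j(a_j-j)\chi(z-j)
\]
is quasiconformal. Let $\psi_a$ be the quasiconformal homeomorphism of $\C$ which fixes $0$ and $1$ and has the same Beltrami coefficient as $\varphi_a\circ f$. Then $f_a=\varphi_a\circ f\circ\psi_a^{-1}$ is a natural family with $S(f_a)\subset\{a_0,\dots,a_q\}$.

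Choose $R$ with $e^R>q+1$ and $|f_a|<e^R$ on $\overline\D$ for all $a\in\overline Q$. There is a conformal map $\Psi$ from $\{\re\tau>R\}$ onto a component of $\{|f|>e^R\}$ with $f\circ\Psi=\exp$. On this component $\psi_a$ is conformal. So $\Psi_a=\psi_a\circ\Psi$ is univalent in $\tau$ and holomorphic in $a$, with $f_a\circ\Psi_a=\exp$ and $|\Psi_a|>1$. By Koebe's one-quarter theorem,
\begin{equation}\label{equ:Koebe}
|\Psi_a'(\tau)/\Psi_a(\tau)|\leq4/(\re\tau-R).
\end{equation}

\medskip
\textit{Step 2. A family with one singular orbit.}
Put $\zeta_j=\Psi_a(\tau+2\pi\ii j)$. By Koebe's distortion theorem,
\[
\frac{\zeta_j-\zeta_0}{\zeta_1-\zeta_0}=j+O(1/\re\tau),\qquad 0\leq j\leq q,
\]
uniformly in $a\in Q$. For $\re\tau$ large, these quotients define a holomorphic self-map of $Q$ whose image is close to the center. By Cauchy's estimates it is a contraction near the center. Its fixed point $a(\tau)$ is holomorphic in $\tau$, and $a_j(\tau)=j+O(1/\re\tau)$. With $a=a(\tau)$, define
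\[
L_\tau(z)=\zeta_0+(\zeta_1-\zeta_0)z,\qquad g_\tau=f_{a(\tau)}\circ L_\tau .
\]
This is a natural family over a right half-plane, and its members are quasiconformally equivalent to $f$. Since $L_\tau(a_j(\tau))=\zeta_j$, the map $g_\tau$ sends all its singular values to $e^\tau$.

\medskip
\textit{Step 3. Making $e^\tau$ a repelling fixed point.}
Let $x$ be large and real, and let $|\tau-x|<x/2$. By Koebe's theorems, $|\zeta_0|$ and $|\zeta_1-\zeta_0|^{\pm1}$ are at most $x^C$ for a constant $C$. Hence
\begin{equation}\label{equ:L}
L_\tau(e^\tau)=(\zeta_1-\zeta_0)e^\tau(1+o(1)),\qquad\log|L_\tau(e^\tau)|=\re\tau+O(\log x).
\end{equation}
The sequence $\log|\Psi(x+2\pi\ii k)|$, $k\geq0$, starts at $O(\log x)$ and tends to infinity. By \eqref{equ:Koebe} its steps are bounded, so we can fix $k$ for which it equals $x+O(1)$. By \eqref{equ:Koebe} again, $\log|\Psi(\tau+2\pi\ii k)|=x+O(1)$ on the whole disk. The function $a\mapsto\log|\Psi_a(\tau+2\pi\ii k)|$ is positive and pluriharmonic on $Q$, and $a(\tau)$ is within $O(1/x)$ of the center. By Harnack's inequality,
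\[
\omega(\tau):=\Psi_{a(\tau)}(\tau+2\pi\ii k)\quad\text{satisfies}\quad\log|\omega(\tau)|=x+O(1).
\]
Therefore $L_\tau(e^\tau)/\omega(\tau)=\exp(\tau-x+h(\tau))$, where $h$ is holomorphic, $\re h=O(\log x)$ and $|\im h(x)|\leq\pi$. By the Borel--Carath\'eodory inequality, $h=O(\log x)$ for $|\tau-x|\leq x/4$. By Rouch\'e's theorem, the equation $L_\tau(e^\tau)=\omega(\tau)$ has an isolated solution $\tau_*$ in this smaller disk.

At $\tau=\tau_*$ we have $g_\tau(e^\tau)=f_{a(\tau)}(\omega(\tau))=e^\tau$. By \eqref{equ:L} and \eqref{equ:Koebe},
\[
|g_\tau'(e^\tau)|=\frac{|\zeta_1-\zeta_0|\,|e^\tau|}{|\Psi_{a(\tau)}'(\tau+2\pi\ii k)|}\geq(1+o(1))\,\frac{\re\tau-R}{4}>1 .
\]
The map $f_{a(\tau_*)}$ is injective near $\omega(\tau_*)$, so $\tau_*$ is also an isolated solution of $g_\tau(e^\tau)=e^\tau$.

\medskip
\textit{Step 4. The conclusion.}
At $\tau_*$ all singular values land non-persistently on a repelling fixed point. So $\tau_*$ is a bifurcation parameter, and $(g_\tau)$ has one active singular orbit. By Theorem \ref{thm:basic}(b) and (c), all cycles of $g_{\tau_*}$ are repelling. Theorem \ref{thm:main} now gives carpet parameters arbitrarily close to $\tau_*$.
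\end{proof}

\begin{rmk}
Both hypotheses of Theorem \ref{thm:main} are needed. The map $\lambda z^2e^z$ has one attracting cycle for small $\lambda$ and two for $\lambda=-e^2/2$, so this family has non-empty bifurcation locus. It has one active singular orbit. But the asymptotic value $0$ is always a super-attracting fixed point, so by Lemma \ref{lem:necessary} there are no carpet parameters.

Next, let $f(z)=\frac{e^2}{4}z^2e^z$, whose singular values are $0$ and $1$. The natural family $\alpha f(\beta z+\gamma)$, where $\alpha\beta\neq0$, contains the map $g_{\tau_*}$ constructed above with $q=1$, and this map has only repelling cycles. It also contains the bifurcation parameters of $\lambda z^2e^z$. Near those the asymptotic value stays in an attracting basin, so there are no carpet parameters nearby. Thus Theorem \ref{thm:main} fails for families with two independent active singular values.
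\end{rmk}

\end{document}
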